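\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\rmap}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\can}{\mathrm{can}}

\begin{document}
\title{On the non-existence of Poisson embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Using Poisson sprays, we show that a singular Poisson space need not embed, even locally, in a Poisson manifold of any dimension. One counterexample is an algebraic hypersurface and another is an orbifold.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X\subset \R^n$ be a \textbf{Poisson space}, i.e.\ a closed subset with a Poisson bracket on the algebra $C^{\infty}(X)$ of restrictions of smooth functions. Orbit spaces, reduced spaces and affine Poisson varieties are of this type. A \textbf{Poisson embedding} of $X$ at a point $x_0$ is a smooth map
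\[ j: X_0\rmap (M,\pi) \]
from a neighborhood $X_0\subset X$ of $x_0$ to a finite dimensional Poisson manifold, such that $j^*$ preserves brackets and is onto on germs at $x_0$. The \textbf{Poisson embedding problem} asks whether such a map always exists. Its algebraic form asks whether every finitely generated Poisson algebra is a quotient of a polynomial Poisson algebra in finitely many variables.

The problem goes back to a conjecture of Cushman and Weinstein on quotients of symplectic representations; see \cite{LMS}. Egilsson \cite{Eg} showed that the bracket of the $1:1:2$ resonance does not extend to the target of its Hilbert embedding. Davis \cite{Da} and McMillan \cite{Mc} developed obstructions for extending a bracket order by order. For instance, McMillan proved that the quotient $\R^4/\Z_3$, which is a subset of $\R^{12}$, has no Poisson embedding in $\R^{12}$ or $\R^{13}$. These results exclude specific dimensions and, as far as we know, it has remained open whether enough extra variables always remove the obstruction. We show that they do not.

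In the first statement, a holomorphic bivector $\pi$ is also regarded as the real bivector $\pi+\overline{\pi}$.

\begin{theorem}\label{thm-alg}
On $\C^7$, with coordinates $(x,y,w,z,q,u,v)$, the bivector
\[ (w+zv)\,\partial_x\wedge\partial_y+(x\partial_x-y\partial_y)\wedge(w\partial_w+zv\partial_v)+u\,\partial_q\wedge\partial_z \]
induces a Poisson structure on the hypersurface $X=\{uv=0\}$, and $X$ has no Poisson embedding at the origin. In particular, the coordinate ring of $X$ is not a quotient of any polynomial Poisson algebra in finitely many variables.
\end{theorem}

The answer is also negative for quotients, already for the group of order two.

\begin{theorem}\label{thm-orb}
Let $\Z_2$ act on $\R^{18}$ by changing the signs of two coordinates. There is a smooth invariant Poisson structure on $\R^{18}$ for which the orbifold $\R^{18}/\Z_2$ has no Poisson embedding at the origin.
\end{theorem}

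This Poisson structure is degenerate. We do not settle the special case of quotients of symplectic representations.

Both theorems rest on one property of Poisson manifolds. If $S$ is a \emph{regular} Poisson manifold, a sphere $\sigma$ in a leaf, based at $e$, can be pushed to the nearby leaves, uniquely up to leafwise homotopy. The symplectic areas of the resulting spheres define a germ $a_{\sigma}$ at $e$ of a Casimir function, the \textbf{area function} of $\sigma$. Its role in the integrability problem is well known \cite{CF04}. We prove that, for most spheres, the area function survives at singular leaves.

\begin{theorem}\label{thm-area}
Let $(M,\pi)$ be a Poisson manifold of dimension $N$ and $L$ the leaf through $o\in M$. There are a subgroup $\Pi\subset\pi_2(L,o)$, whose quotient is generated by at most $N/2$ elements, and an additive map $\sigma\mapsto A_{\sigma}$ from $\Pi$ to the germs at $o$ of smooth Casimir functions, with the following properties.
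\begin{enumerate}
\item[(a)] If $\phi$ is a Poisson diffeomorphism of $M$ fixing $o$, then $\phi_*\Pi=\Pi$ and $A_{\phi_*\sigma}\circ\phi=A_{\sigma}$.
\item[(b)] Let $S$ be a regular Poisson manifold and $j:S\rmap M$ a Poisson map which is an immersion on each leaf, with $j(e)=o$. If $\sigma$ is a leafwise sphere based at $e$ and $j_*\sigma\in\Pi$, then $A_{j_*\sigma}\circ j=a_{\sigma}$.
\end{enumerate}
\end{theorem}

The tool for proving it comes from Crainic and M\u{a}rcu\c{t} \cite{CM}, who obtain symplectic realizations by averaging the canonical symplectic form along the flow of a Poisson spray. Near a singular leaf, a sphere which is pushed to another leaf opens up. We close it again with geodesics of the spray. The area of the added piece is an integral of the averaged Liouville form, and the theorem of \cite{CM} shows that the total area is a Casimir.

To see why this obstructs embeddings, we give here the elementary half of the proof of Theorem \ref{thm-alg}. Suppose that $j$ is a Poisson embedding of $X$ at the origin, with $\dim M=N$. After shrinking $X_0$, the real coordinates of $\C^7$ are pull-backs by $j$. In particular $j$ is an immersion on both components of $X_0$. Fix a small $\epsilon>0$ and, for small real $z,u,v$ with $uv=0$, put
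\[ e(z,u,v)=(0,0,\epsilon,z,0,u,v)\in X_0,\qquad o=j(e(0,0,0)). \]
To a germ $A$ of a Casimir at $o$ we associate the germ at $z=0$ of
\[ \dot A(z)=\frac{d}{dv}\Big|_{v=0}A\big(j(e(z,0,v))\big). \]
We claim that
\begin{equation}\label{bound}
\dim\,\{\dot A:\ A\ \textrm{a germ of a Casimir at}\ o\}\leq N .
\end{equation}
Let $A_0,\dots,A_N$ be Casimirs on a neighborhood $O$ of $o$, and choose $\delta>0$ such that $j(e(z,u,0))\in O$ for $|z|,|u|<\delta$. For $0<u<\delta$ there is a unit vector $c(u)\in\R^{N+1}$ such that $\sum c_l(u)\,dA_l$ vanishes at $j(e(0,u,0))$. Up to a constant change of speed, $z\mapsto j(e(z,u,0))$ is a trajectory of any Hamiltonian whose pull-back is $q+\overline q$. Hamiltonian flows preserve Casimirs, so $\sum c_l(u)\,dA_l$ vanishes along this curve, for all $|z|<\delta$. If $c$ is a limit point of $c(u)$ as $u\to0$, then $\sum c_l\,dA_l$ vanishes at all points $j(e(z,0,0))$. Hence $\sum c_l\dot A_l=0$, which proves (\ref{bound}).

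In Section \ref{sec-alg} we will see that the leaf through $e(0,0,0)$ contains enough spheres to violate this bound.

\section{Sprays and Hamiltonian sweeps}

Throughout this section and the next, $(M,\pi)$, $o$ and $L$ are as in Theorem \ref{thm-area}. We write $X_f=\pi^{\sharp}(df)=\{f,\cdot\}$. The symplectic form of a leaf is given by $\omega_{\mathrm{leaf}}(X_f,\cdot)=df$. A \textbf{leafwise sphere} is a piecewise smooth map $\Sigma(s,t)$ from a rectangle to a leaf which is constant on the boundary. Its \textbf{area} is
\[ \iint\omega_{\mathrm{leaf}}(\partial_t\Sigma,\partial_s\Sigma)\,ds\,dt , \]
and it depends only on the homotopy class of $\Sigma$ in the leaf.

\vspace*{.1in}
Consider the linear subspace
\[ \zz=\{d_of:\ X_f\ \textrm{and its first derivatives vanish at}\ o\}\subset T^*_oM . \]
An \textbf{adapted chart} is a germ $\kappa:(M,o)\rmap(T_oM,0)$ with $d_o\kappa=\mathrm{id}$ such that, for all $\nu\in\zz$, the vector field $X_{\nu\circ\kappa}$ and its first derivatives vanish at $o$. To construct one, choose functions $f$ as above whose differentials form a basis of $\zz$ and complete them to a coordinate system. The adapted charts form a convex set.

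\vspace*{.1in}
Fix an adapted chart, and write covectors over its domain as pairs $(m,\theta)$ with $\theta\in T^*_oM$. Let $p$ be the projection $(m,\theta)\mapsto m$. The \textbf{Poisson spray} of the chart is the vector field
\[ \mathcal{V}(m,\theta)=(\pi^{\sharp}_m(\theta),0). \]
Its flow is denoted by $\varphi_t$, and the projections of its trajectories are called \textbf{geodesics}. Let $\lambda_{\can}$ be the Liouville form and $\omega_{\can}=-d\lambda_{\can}$. Where the flow exists up to time $1$, put
\[ \lambda=\int_0^1\varphi_t^*\lambda_{\can}\,dt,\qquad \omega=-d\lambda=\int_0^1\varphi_t^*\omega_{\can}\,dt,\qquad p_1=p\circ\varphi_1 . \]
Let $\UU$ be the open set on which $\omega$ is defined and nondegenerate. For a function $f$ on $M$, define the vector field $\widehat X_f$ on $\UU$ by $\omega(\widehat X_f,\cdot)=p^*df$. The result of Crainic and M\u{a}rcu\c{t} \cite[Theorem 1 and Section 3]{CM}, which for the spray of a chart recovers Weinstein's realization \cite{We83}, is that
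\begin{equation}\label{CM}
dp(\widehat X_f)=X_f,\qquad dp_1(\widehat X_f)=0 .
\end{equation}
Their proof is carried out on an arbitrary neighborhood of the zero section on which the flow exists up to time $1$ and $\omega$ is nondegenerate. So (\ref{CM}) holds on all of $\UU$. We need it for covectors which are not small.

\begin{lemma}\label{lem-spray}
\begin{enumerate}
\item[(1)] The set $\UU$ contains $\{o\}\times\zz$. If $d_of\in\zz$, then $\widehat X_f=(0,-d_of)$ along $\{o\}\times\zz$.
\item[(2)] There is a neighborhood $\UU_0\subset\UU$ of $\{o\}\times\zz$ such that every $\xi\in\UU_0$ with $p(\xi)=p_1(\xi)$ satisfies $\pi^{\sharp}(\xi)=0$, i.e.\ is a zero of $\mathcal{V}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu\in\zz$. As the chart is adapted, $(o,\nu)$ is a zero of $\mathcal{V}$, with linearization $(Y,\theta)\mapsto(\pi^{\sharp}\theta,0)$. So at this point $d\varphi_t(Y,\theta)=(Y+t\pi^{\sharp}\theta,\theta)$, and
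\[ \omega\big((Y,\theta),(Y',\theta')\big)=\langle\theta',Y\rangle-\langle\theta,Y'\rangle+\pi(\theta,\theta'). \]
This form is nondegenerate, and its contraction with $(\pi^{\sharp}\theta,-\theta)$ is $p^*\theta$. This proves (1).

For (2), choose a ball around $o$ on which the derivative of the vector field $\pi^{\sharp}(\theta)$ has norm at most $1/2$, for all $\theta$ near $\nu$. If $\xi$ is close enough to $(o,\nu)$, the geodesic $c(t)=p(\varphi_t\xi)$ stays in this ball for $t\in[0,1]$, so $|\ddot c|\leq|\dot c|/2$. If $c(0)=c(1)$, then $\dot c$ has mean zero, so
\[ \max|\dot c|\leq\max|\ddot c|\leq\tfrac12\max|\dot c| . \]
Thus $\pi^{\sharp}(\xi)=\dot c(0)=0$.
\end{proof}

Next we single out the spheres to which the construction applies.

\begin{definition}
A \textbf{sweep} of $\sigma\in\pi_2(L,o)$ is a smooth family of functions $H_{s,t}$ on $M$, $(s,t)\in[0,1]^2$, supported in a common compact set and zero for $s$ near $0$ and $1$, whose Hamiltonian flows $\phi_{s,t}$ in the variable $t$ satisfy:
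\begin{enumerate}
\item[(1)] $\phi_{s,1}(o)=o$ and $d_o\phi_{s,1}=\mathrm{id}$ for all $s$;
\item[(2)] the sphere $(s,t)\mapsto\phi_{s,t}(o)$ represents $\sigma$.
\end{enumerate}
We denote by $\Pi$ the set of classes which admit a sweep.
\end{definition}

\begin{lemma}\label{lem-sweep}
The set $\Pi$ is a subgroup, and $\pi_2(L,o)/\Pi$ is generated by at most $N/2$ elements. Any smooth representative of $\sigma\in\Pi$ which is constant near the boundary is traced by a sweep. Any two sweeps of $\sigma$ are joined by a piecewise smooth path of sweeps.
\end{lemma}

\begin{proof}
Lift the vector fields $X_f$, $f\in C^{\infty}_c(M)$, to the bundle of linear isomorphisms $T_oM\rmap T_mM$. The lifts form a vector space which is invariant under its own flows. By the orbit theorem \cite{Su}, the orbit $E$ of the identity is an initial submanifold whose tangent vectors are the values of the lifts. The lifts commute with the right action of $GL(T_oM)$, so $E\rmap L$ is a principal bundle for a Lie subgroup $G\subset GL(T_oM)$. As $\pi_2(G)=0$, we have an exact sequence
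\[ 0\rmap\pi_2(E)\rmap\pi_2(L)\rmap\pi_1(G). \]
The last group is a quotient of the fundamental group of a maximal compact torus of $G$. This torus acts faithfully on $\R^N$, so its dimension is at most $N/2$.

A sweep defines the sphere $d_o\phi_{s,t}$ in $E$. Conversely, let $\Sigma$ be a smooth sphere in $E$, constant for $s$ near $0$ and $1$. A family $H$ defines $\Sigma$ exactly when the lift of $X_{H_{s,t}}$ at $\Sigma(s,t)$ equals $\partial_t\Sigma$. Near a compact subset of $E$, the lifts of finitely many $X_{f_l}$ span $TE$. Splitting the resulting surjection from a trivial bundle onto $TE$, we solve this equation, smoothly in any additional parameters. So $\Pi$ is the image of $\pi_2(E)$, which gives the first assertion. The second follows by lifting the representative to $E$.

Finally, two sweeps of $\sigma$ define homotopic spheres in $E$. A smooth homotopy can be traced by a family of sweeps, as above. Its ends are joined to the given sweeps by segments, because the sweeps which define a fixed sphere in $E$ form a convex set.
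\end{proof}

\section{A formula for the area}

Fix an adapted chart and a sweep $H$ of $\sigma$. Define functions $K_{s,t}$ by
\[ K_{s,t}\circ\phi_{s,t}=\int_0^t(\partial_sH_{s,t'})\circ\phi_{s,t'}\,dt' . \]
The formula for the variation of a flow gives $\partial_s\phi_{s,t}=X_{K_{s,t}}\circ\phi_{s,t}$. Put $K_s=K_{s,1}$ and $\psi_s=\phi_{s,1}$. Then $\psi_s$ is the flow of $X_{K_s}$, and $\psi_0=\psi_1=\mathrm{id}$. Since $\psi_s$ is tangent to the identity at $o$, we have $d_oK_s\in\zz$.

Let $\Psi_s$ be the flow of $\widehat X_{K_s}$. By Lemma \ref{lem-spray}(1), the trajectory of $0_o$ exists up to time $1$ and stays in $\{o\}\times\zz$. So, for $m$ near $o$, the trajectory of $0_m$ exists and stays in $\UU_0$. By (\ref{CM}),
\[ p(\Psi_s(0_m))=\psi_s(m),\qquad p_1(\Psi_s(0_m))=m . \]
In other words, $\Psi_s(0_m)$ is the initial covector of a geodesic from $\psi_s(m)$ back to $m$. Taking $s=1$, we obtain a 1-form $\xi(m)=\Psi_1(0_m)$ near $o$, and Lemma \ref{lem-spray}(2) gives
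\begin{equation}\label{kernel}
\pi^{\sharp}(\xi)=0,\qquad \varphi_t\circ\xi=\xi .
\end{equation}
Therefore the map
\[ \Sigma_m(s,t)=\begin{cases}\phi_{s,t}(m), & 0\leq t\leq1,\\ p\big(\varphi_{t-1}(\Psi_s(0_m))\big), & 1\leq t\leq2,\end{cases} \]
sends the boundary of $[0,1]\times[0,2]$ to $m$. It is a sphere in the leaf through $m$. The second half of $\Sigma_o$ is constant, so $\Sigma_o$ represents $\sigma$. Let $A(m)$ be the area of $\Sigma_m$.

\begin{lemma}\label{lem-area}
One has
\begin{equation}\label{action}
A(m)=\int_0^1\big(\lambda(\widehat X_{K_s})-p^*K_s\big)(\Psi_s(0_m))\,ds ,
\end{equation}
and $dA=\xi$. In particular $A$ is a smooth Casimir function.
\end{lemma}

\begin{proof}
On the first half of $\Sigma_m$, the integrand of the area is the value at $m$ of
\[ \{K,H\}\circ\phi=\partial_s(H\circ\phi)-\partial_t(K\circ\phi). \]
As $H$ vanishes for $s=0,1$ and $K$ vanishes for $t=0$, this half contributes $-\int_0^1K_s(\psi_s(m))\,ds$.

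On the second half, write $\alpha=\varphi_{t-1}(\Psi_s(0_m))$. Then $\partial_t\Sigma_m=\pi^{\sharp}(\alpha)$, so the integrand is
\[ \langle\alpha,\partial_s\Sigma_m\rangle=\lambda_{\can}(\partial_s\alpha)=(\varphi_{t-1}^*\lambda_{\can})(\widehat X_{K_s}). \]
Integration in $t$ gives $\lambda(\widehat X_{K_s})$, by the definition of $\lambda$. This proves (\ref{action}).

By Cartan's formula, the Lie derivative of $\lambda$ along $\widehat X_{K_s}$ is $d(\lambda(\widehat X_{K_s})-p^*K_s)$. Hence $dA$ is the restriction of $\Psi_1^*\lambda-\lambda$ to the zero section. There $\lambda$ vanishes, while $\Psi_1^*\lambda$ restricts to $\xi^*\lambda$. By (\ref{kernel}), $\xi^*\lambda=\xi^*\lambda_{\can}=\xi$ and $\pi^{\sharp}(dA)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-area}]
The construction of $\Sigma_m$ can be carried out along a compact path of sweeps or of adapted charts, on a common neighborhood of $o$. It then produces a leafwise homotopy of spheres, so the area does not change. By Lemma \ref{lem-sweep} and the convexity of the set of adapted charts, the germ of $A$ depends only on $\sigma$. We call it $A_{\sigma}$.

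For additivity, concatenate sweeps $H$ and $H'$ in the variable $s$. The resulting sphere at $m$ is the concatenation of $\Sigma_m$ with a sphere built like $\Sigma'_m$, but with $\Psi'_s(\xi(m))$ in place of $\Psi'_s(0_m)$. Now use $\Psi'_s(\tau\xi(m))$, for $\tau\in[0,1]$. Since $\xi(o)\in\zz$, these trajectories stay in $\UU_0$ for $m$ near $o$. They start at zeros of $\mathcal{V}$ over $m$. By (\ref{CM}) and Lemma \ref{lem-spray}(2), they also end at zeros of $\mathcal{V}$ over $m$. So they give a leafwise homotopy from the second sphere to $\Sigma'_m$, and the areas add.

A Poisson diffeomorphism $\phi$ fixing $o$ takes a sweep $H$ of $\sigma$ to the sweep $H\circ\phi^{-1}$ of $\phi_*\sigma$, and an adapted chart $\kappa$ to the adapted chart $d_o\phi\circ\kappa\circ\phi^{-1}$. With these choices the sphere at $\phi(m)$ is $\phi\circ\Sigma_m$. This proves (a).

In the setting of (b), we have $\pi^{\sharp}=dj\circ\pi_S^{\sharp}\circ(dj)^*$, so $j$ maps leaves to leaves by local symplectomorphisms. Take $\sigma$ smooth and constant near the boundary, and choose a sweep which traces $j\circ\sigma$. For $e'\in S$ near $e$, each path $\Sigma_{j(e')}(s,\cdot)$ is a Hamiltonian trajectory, first of $H_{s,t}$ and then of a linear function in the chart. Pull these Hamiltonians back by $j$ and follow them starting from $e'$. For $e'=e$ we obtain $\sigma(s,\cdot)$ followed by a constant path, by uniqueness of lifts through a local diffeomorphism. So the trajectories exist for all $e'$ near $e$, and they form a continuous family of leafwise maps $\widetilde\Sigma_{e'}$ with $j\circ\widetilde\Sigma_{e'}=\Sigma_{j(e')}$. Each $\widetilde\Sigma_{e'}$ is constant on the boundary, being there a lift of a constant map. Thus $\widetilde\Sigma_{e'}$ is a deformation of $\sigma$ to the leaf of $e'$, and its area is $A_{j_*\sigma}(j(e'))$.
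\end{proof}

\section{The proof of Theorem \ref{thm-alg}}\label{sec-alg}

Write the bivector as $\pi_z+u\,\partial_q\wedge\partial_z$. For each $z$ the bivector $\pi_z$ is Poisson. Indeed, $x\partial_x-y\partial_y$ commutes with $w\partial_w+zv\partial_v$, it preserves $(w+zv)\partial_x\wedge\partial_y$, and its wedge product with $\partial_x\wedge\partial_y$ is zero. So the Schouten square of the whole bivector is a constant multiple of
\[ u\,\partial_q\wedge\frac{\partial\pi_z}{\partial z}=uv\,\partial_q\wedge\big(\partial_x\wedge\partial_y+(x\partial_x-y\partial_y)\wedge\partial_v\big), \]
which vanishes on $X$. The bivector is tangent to $\{u=0\}$ and to $\{v=0\}$. Hence $X$ is a Poisson space.

Assume that $j$ is a Poisson embedding at the origin, and keep the notation of the introduction. Let
\[ S=X_0\cap\{u=0,\ w+zv\neq0\}. \]
This is a regular Poisson manifold with leaves of complex dimension two, and $j$ is a Poisson immersion on it. For small real $z$ and $v$, consider the entire function
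\[ F(\tau)=\epsilon(e^{\tau}-1)+v(e^{z\tau}-1) \]
and the surface $\{xy=F(\tau)\}\subset\C^3$, with the brackets
\[ \{x,y\}=F'(\tau),\qquad\{x,\tau\}=x,\qquad\{y,\tau\}=-y . \]
Its smooth part is symplectic, with holomorphic form $\Omega=d\tau\wedge dx/x$ and real form $\Omega+\overline\Omega$. The map
\begin{equation}\label{param}
(x,y,\tau)\mapsto(x,\,y,\,\epsilon e^{\tau},\,z,\,0,\,0,\,ve^{z\tau})
\end{equation}
is a Poisson immersion which sends $(0,0,0)$ to $e(z,0,v)$. So it parametrizes a part of the leaf through that point.

For $v=0$, the zeros of $F$ are the points $2\pi ik$, $k\in\Z$, and they are simple. For each $k\geq1$ choose an embedded arc from $0$ to $2\pi ik$ whose interior lies in $\{\mathrm{Re}\,\tau<0\}$. The points of the surface with $\tau$ on the arc and $|x|=|y|$ form the usual matching sphere: there is a circle over each interior point of the arc, and the circles shrink to points at its ends. On all these spheres $|\epsilon e^{\tau}|\leq\epsilon$ and $|x|^2=|y|^2\leq2\epsilon$. So, if $\epsilon$ was chosen small enough, (\ref{param}) with $z=v=0$ maps all of them into $S$. We obtain leafwise spheres $\sigma_k$ based at $e(0,0,0)$.

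Fix $k$. For small $(z,v)$, the zero $0$ of $F$ stays in place and the zero $2\pi ik$ moves to a simple zero $\tau_k(z,v)$. Moving the arc accordingly deforms $\sigma_k$ to the leaf of $e(z,0,v)$. The integral of $\Omega$ over the deformed sphere is $\pm2\pi i\,\tau_k$. With a suitable orientation,
\[ a_{\sigma_k}(e(z,0,v))=-4\pi\,\mathrm{Im}\,\tau_k(z,v). \]
Differentiating $F(\tau_k)=0$ at $v=0$ gives $\partial_v\tau_k=(1-e^{2\pi ikz})/\epsilon$, and therefore
\[ \frac{d}{dv}\Big|_{v=0}a_{\sigma_k}(e(z,0,v))=\frac{4\pi}{\epsilon}\sin(2\pi kz). \]

By Theorem \ref{thm-area}, the finitely supported sequences of integers $(n_k)$ for which $\sigma=\sum n_k\,j_*\sigma_k$ lies in $\Pi$ form a group of infinite rank. For each of them, part (b) gives
\[ \dot A_{\sigma}(z)=\frac{4\pi}{\epsilon}\sum_kn_k\sin(2\pi kz). \]
The germs of the functions $\sin(2\pi kz)$ are linearly independent, so the $\dot A_{\sigma}$ span an infinite dimensional space. This contradicts (\ref{bound}).

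Finally, a Poisson surjection from a polynomial algebra onto the coordinate ring of $X$ would give a polynomial Poisson map from $X$ to some $\C^r$ with a polynomial left inverse. This would be a Poisson embedding. \qed

\section{The proof of Theorem \ref{thm-orb}}

Here we prescribe the holonomy of the leaves as well as their spheres. An embedding will then produce differential operators on $\R^2/\Z_2$ which cannot exist.

Let $T=\R^4$, with coordinates $(a,b,\zeta,\eta)$, and let $\Z_2$ change the signs of $a$ and $b$. Put
\[ g_0=1,\qquad g_1=a^2,\qquad g_2=ab,\qquad g_3=b^2, \]
and let the group $\R^4$ act on $T$ by the shears
\[ \gamma^{\mathbf{c}}(a,b,\zeta,\eta)=\Big(a,\,b,\,\zeta,\,\eta+\zeta\sum_{i=0}^3c_ig_i(a,b)\Big). \]
They commute with $\Z_2$. The free group $\Gamma$ on $\gamma_0,\dots,\gamma_3$ acts on $T$ by $\gamma_i=\gamma^{\mathbf{e}_i}$. Give $a,b,\zeta$ weight $1$ and $\eta$ weight $3$. Let $\PP_n$ be the space of $\Z_2$-invariant real polynomials of weight at most $n$, and $\PP_n^{\Z}$ the lattice of those with integer coefficients. Both are $\Gamma$-modules, with $\gamma\cdot P=P\circ\gamma^{-1}$.

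\begin{lemma}\label{lem-leaf}
There are a closed connected hypersurface $L_n\subset\R^7$ with $\pi_1(L_n)=\Gamma$ and $\pi_2(L_n)=\PP_n^{\Z}$, and a closed $\Gamma$-equivariant $\PP_n$-valued 2-form $\beta$ on the universal cover $\widetilde L_n$, whose integral over the class $P\in\PP_n^{\Z}$ is $P$.
\end{lemma}

\begin{proof}
Take a wedge of four circles and of one 2-sphere for each element of a basis of $\PP_n^{\Z}$. Its second homotopy group is a free $\Z\Gamma$-module which maps onto $\PP_n^{\Z}$. The kernel is generated by the finitely many relations which express the action of the $\gamma_i$ on the basis. Attach 3-cells along these. We obtain a finite 3-complex $C$ with the required $\pi_1$ and $\pi_2$. The cochain which assigns to each 2-sphere its basis element is a cocycle with values in the local system $\PP_n$.

Replace $C$ by a homotopy equivalent simplicial 3-complex, embed it in $\R^7$, and let $L_n$ be the boundary of a smooth regular neighborhood. Since $C$ has codimension $4$, general position shows that the retraction $L_n\rmap C$ is an isomorphism on homotopy groups up to degree $2$. Take for $\beta$ a de Rham representative of the pull-back of the cocycle.
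\end{proof}

For $f\in T$, let $\beta_f$ be the real 2-form obtained by evaluating $\beta$ at $f$. The manifold $T^*\widetilde L_n\times T$ has a regular Poisson structure with leaves
\[ \big(T^*\widetilde L_n\times\{f\},\ \omega_{\can}+\beta_f\big). \]
It is invariant under $\Z_2$ and under the diagonal action of $\Gamma$. Let $S_n$ be the quotient by $\Gamma$. Choose a smooth map $\vartheta:\widetilde L_n\rmap\R^4$, zero at the base point, with $\vartheta\circ\gamma_i=\vartheta+\mathbf{e}_i$. Applying $\gamma^{-\vartheta}$ to the second factor identifies $S_n$ with $T^*L_n\times T$, compatibly with $\Z_2$.

Rescale and translate the hypersurfaces so that they have collars $L_n\times(-1,1)$ in disjoint balls of $\R^7\setminus\{0\}$ which converge to the origin. The part of $\R^{18}=T^*\R^7\times T$ over the $n$-th collar is $S_n\times T^*(-1,1)$. Multiply the bivector of $S_n$ by a bump function on $(-1,1)$ equal to $1$ at $0$, and extend it by zero. This gives invariant Poisson structures $\pi^{(n)}$ on $\R^{18}$ with disjoint supports. If $\delta_n>0$ decreases fast enough, the series $\sum\delta_n\pi^{(n)}$ converges, with all derivatives, on compact sets. Its sum is the Poisson structure of Theorem \ref{thm-orb}. The quotient is a Poisson space in $\R^{19}$, via $g_1,g_2,g_3$ and the other sixteen coordinates, and its smooth functions are the invariant ones \cite{Sch}.

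\vspace*{.1in}
Suppose that the quotient has a Poisson embedding at the origin into a manifold $M$ of dimension $N$. Composing with the quotient map, we obtain a $\Z_2$-invariant Poisson map $j$ from a neighborhood of $0\in\R^{18}$ to $M$, which is an immersion on the fixed locus $\{a=b=0\}$. Put $k=2N$, and fix
\[ n\geq5k+2 \]
so large that $L_n$ lies in the domain of $j$. The leaf $T^*L_n\times\{0\}$ of $S_n$ lies in the fixed locus. So $j$ is an immersion on the leaves of some neighborhood $S$ of $L_n$ in $S_n$.

Identify $T$ with the transversal through the base point $e\in L_n$, and write $\iota=j|_T$ and $o=j(e)$. Let $W\subset\PP_n$ be the span of the $P\in\PP_n^{\Z}$ with $j_*P\in\Pi$. It has codimension at most $N/2$. The area function of the class $P$ restricts to $\delta_n^{-1}P$ on $T$. Extending $P\mapsto\delta_nA_{j_*P}$ linearly, we obtain from Theorem \ref{thm-area} a linear map $P\mapsto A_P$ from $W$ to the Casimirs on a neighborhood of $o$, with
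\begin{equation}\label{extend}
A_P\circ\iota=P\quad\textrm{near}\ 0\in T .
\end{equation}
For $f\in T$ near $0$, put
\[ W_f=\{P\in W:\ dA_P\ \textrm{vanishes at}\ \iota(f)\}. \]
This subspace has codimension at most $k$ in $\PP_n$.

\begin{lemma}\label{lem-hol}
The space $W$ is $\Gamma$-invariant. For $f$ near $0$ and $P\in W$, one has $P\in W_{\gamma_if}$ if and only if $P\circ\gamma_i\in W_f$.
\end{lemma}

\begin{proof}
Take a loop in $L_n$ with holonomy $\gamma_i$, and a compactly supported Hamiltonian isotopy of $M$ which moves $o$ along the image of this loop. Let $\phi$ be its time-one map. The pulled back Hamiltonians move $e$ along the loop itself. So they move any $f\in T$ near $0$ to a point close to $e$ in the plaque through $\gamma_if$. Hence $\phi(\iota(f))$ and $\iota(\gamma_if)$ are joined by a leafwise path close to $o$. A Casimir has the same value at these two points, and if its differential vanishes at one of them, it vanishes at both.

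On the second homotopy group of the leaf through $o$, the map $\phi$ acts as the image of the loop, or as its inverse. So it preserves $j_*\PP_n^{\Z}$. By Theorem \ref{thm-area}(a), for each $P\in W$ there is a $P'\in W$ with $A_P\circ\phi=A_{P'}$. By (\ref{extend}),
\[ P'(f)=A_P(\phi(\iota(f)))=A_P(\iota(\gamma_if))=P(\gamma_if). \]
Thus $P\circ\gamma_i\in W$ and $A_P\circ\phi=A_{P\circ\gamma_i}$. Both assertions follow.
\end{proof}

Below, $h$ always denotes a $\Z_2$-invariant polynomial in $a$ and $b$.

\begin{lemma}\label{lem-order}
If $\deg h\leq2k+2$, then $\zeta^kh\in W$. If $\deg h\leq2$ and $i_1,\dots,i_k\in\{1,2,3\}$, then for all $f$ near $0$,
\begin{equation}\label{order}
\zeta^kh\prod_{l=1}^k\big(g_{i_l}-g_{i_l}(f)\big)\in W_f .
\end{equation}
\end{lemma}

\begin{proof}
We use two facts of linear algebra. A subspace which is invariant under a unipotent operator is invariant under its logarithm. A product of $k$ commuting nilpotent operators on a space of dimension at most $k$ is zero.

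By Lemma \ref{lem-hol}, $W$ is invariant under $\zeta\partial_{\eta}$. So $(\zeta\partial_{\eta})^k$ vanishes on $\PP_n/W$. Applying it to $h\eta^k\in\PP_n$ gives the first assertion.

By continuity, it is enough to prove (\ref{order}) when the coordinates $a,b$ of $f$ are rational. Then a positive multiple $\mathbf{c}$ of $\mathbf{e}_i-g_i(f)\mathbf{e}_0$ lies in $\Z^4$, and $\gamma^{\mathbf{c}}$ fixes $f$. Write $\gamma^{\mathbf{c}}$ as a product of the commuting maps $\gamma_i$ and $\gamma_0^{\pm1}$. Each factor changes only the coordinate $\eta$, by at most $|\zeta(f)|$, and these changes add up to zero. So the factors can be ordered in such a way that all intermediate images of $f$ are within distance $|\zeta(f)|$ of $f$. For $f$ in a fixed small neighborhood of $0$, Lemma \ref{lem-hol} therefore applies at every step. It shows that $W_f$ is invariant under $\gamma^{\mathbf{c}}$, and hence under
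\[ D_i=(g_i-g_i(f))\,\zeta\partial_{\eta}. \]
Thus $D_{i_1}\cdots D_{i_k}$ vanishes on $\PP_n/W_f$. Applying it to $h\eta^k$ gives (\ref{order}).
\end{proof}

Choose coordinates on $M$ near $o$, and let $\iota^1,\dots,\iota^N$ be the components of $\iota$. From now on we restrict all functions to the plane $\{\zeta=\zeta_0,\ \eta=0\}\subset T$, for a small $\zeta_0\neq0$, and work near $a=b=0$. The function $\iota^{\ell}$ is even in $(a,b)$, so $\partial_a\iota^{\ell}=a\,\alpha_1^{\ell}+b\,\alpha_2^{\ell}$ with smooth $\alpha_1^{\ell},\alpha_2^{\ell}$. For $\deg h\leq2k+2$ and $\mu=1,2$, define
\[ B_{\mu}(h)=\zeta_0^{-k}\sum_{\ell=1}^N\alpha_{\mu}^{\ell}\cdot(\partial_{\ell}A_{\zeta^kh})\circ\iota . \]
Differentiating (\ref{extend}) gives
\begin{equation}\label{B1}
a\,B_1(h)+b\,B_2(h)=\partial_ah .
\end{equation}
Expanding the product in (\ref{order}) gives, for $\deg h\leq2$,
\begin{equation}\label{B2}
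\sum_{I\subset\{1,\dots,k\}}(-1)^{k-|I|}\Big(\prod_{l\notin I}g_{i_l}\Big)B_{\mu}\Big(h\prod_{l\in I}g_{i_l}\Big)=0 .
\end{equation}
We finish by showing that these two equations are incompatible.

Let $r,s\geq0$ be integers with $r+s$ even and at most $2k+2$. Let $c_1(r,s)$ be the Taylor coefficient of $a^{r-2}b^s$ in $B_1(a^rb^s)$, and $c_2(r,s)$ that of $a^{r-1}b^{s-1}$ in $B_2(a^rb^s)$. A monomial with a negative exponent has coefficient zero. With (\ref{B1}), we get
\begin{equation}\label{coeff}
c_1(r,s)+c_2(r,s)=r,\qquad c_1(1,s)=0,\qquad c_2(r,0)=0 .
\end{equation}
Consider $Q_{\mu}(\mathbf{m})=c_{\mu}(2m_1+m_2,\,m_2+2m_3)$, for $\mathbf{m}\in\Z_{\geq0}^3$ with $|\mathbf{m}|\leq k+1$. Taking Taylor coefficients in (\ref{B2}), with $h=g_0,\dots,g_3$, we see that all $k$-th differences of $Q_{\mu}$ vanish at the points with $|\mathbf{m}|\leq1$. By Newton's interpolation formula, $Q_{\mu}$ is the restriction of a polynomial of degree less than $k$. Moreover
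\[ Q_{\mu}(\mathbf{m}+(1,0,1))=Q_{\mu}(\mathbf{m}+(0,2,0)) \]
for $|\mathbf{m}|\leq k-1$, and hence identically. So the polynomial is constant in the direction $(1,-2,1)$, which means that $c_{\mu}$ is a polynomial of degree less than $k$ in $(r,s)$.

The first equation in (\ref{coeff}) holds for all $|\mathbf{m}|\leq k+1$. The second holds for $s=1,3,\dots,2k+1$, and the third for $r=0,2,\dots,2k+2$. So all three are identities of polynomials. At $(r,s)=(1,0)$ they give $0=1$. \qed

\section{Some remarks}

No argument of finite order at the origin could prove Theorems \ref{thm-alg} and \ref{thm-orb}. The bracket vanishes there, so the powers of the maximal ideal $\mathfrak{m}$ are Poisson ideals. Then $\mathfrak{g}=C^{\infty}(X)/\mathfrak{m}^k$ is a finite dimensional Poisson algebra, and it is a quotient of the polynomial algebra $S(\mathfrak{g})$ with its linear bracket. So every infinitesimal neighborhood of the origin does embed.

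The hypersurface of Theorem \ref{thm-alg} consists of two Poisson manifolds glued transversally along a common Poisson submanifold. Thus such a union need not be contained in a third Poisson manifold, even locally. The bracket has integer coefficients, and the algebraic assertion holds over every field of characteristic zero. Indeed, a presentation as a quotient would be defined over a finitely generated subfield, which embeds in $\C$.

Several ingredients of Theorem \ref{thm-area} have precedents besides \cite{CM}. Lemma \ref{lem-spray}(2) is a form of Yorke's bound on periods \cite{Yo}; bounds of this kind were brought into Lie theory in \cite{CF03}. Formula (\ref{action}) is a Poisson version of the action of a Hamiltonian loop, as in \cite{We89}. On a regular Poisson manifold, the differentials of the area functions form the monodromy groups of \cite{CF04}. The new point is that the areas themselves give Casimirs on a whole neighborhood of a point of an arbitrary leaf.

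Finally, both of our proofs need, arbitrarily close to the singular point, leaves whose second homotopy groups have arbitrarily large rank. They give no information on the quotients of symplectic representations studied in \cite{Eg,Da,Mc}. Whether all of those admit Poisson embeddings of sufficiently large dimension is not decided here.

\begin{thebibliography}{99}

\bibitem{CF03} M.~Crainic and R.~L.~Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. \textbf{157} (2003), 575--620.

\bibitem{CF04} M.~Crainic and R.~L.~Fernandes, \emph{Integrability of Poisson brackets}, J. Differential Geom. \textbf{66} (2004), 71--137.

\bibitem{CM} M.~Crainic and I.~M\u{a}rcu\c{t}, \emph{On the existence of symplectic realizations}, J. Symplectic Geom. \textbf{9} (2011), 435--444.

\bibitem{Da} B.~L.~Davis, \emph{Embedding dimensions of Poisson spaces}, Int. Math. Res. Not. (2002), no.~34, 1805--1839.

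\bibitem{Eg} \'A.~S.~Egilsson, \emph{On embedding the $1:1:2$ resonance space in a Poisson manifold}, Electron. Res. Announc. Amer. Math. Soc. \textbf{1} (1995), 48--56.

\bibitem{LMS} E.~Lerman, R.~Montgomery and R.~Sjamaar, \emph{Examples of singular reduction}, in: Symplectic geometry, London Math. Soc. Lecture Note Ser. \textbf{192}, Cambridge Univ. Press, 1993, 127--155.

\bibitem{Mc} A.~F.~McMillan, \emph{On embedding singular Poisson spaces}, Ph.D. thesis, University of California, Berkeley, 2011.

\bibitem{Sch} G.~W.~Schwarz, \emph{Smooth functions invariant under the action of a compact Lie group}, Topology \textbf{14} (1975), 63--68.

\bibitem{Su} H.~J.~Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. \textbf{180} (1973), 171--188.

\bibitem{We83} A.~Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. \textbf{18} (1983), 523--557.

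\bibitem{We89} A.~Weinstein, \emph{Cohomology of symplectomorphism groups and critical values of Hamiltonians}, Math. Z. \textbf{201} (1989), 75--82.

\bibitem{Yo} J.~A.~Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. \textbf{22} (1969), 509--512.

\end{thebibliography}

\end{document}
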